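\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\it Remark}
\renewcommand{\qedsymbol}{{\it q.e.d}}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\cp}{{\sf P}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\begin{document}

\title[Semistable reduction and minimal discriminants]
{Semistable reduction for principal bundles and lattices of
minimal discriminant}
\author{Claude}
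\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety and $H$ a semisimple
group. We give a short proof of Balaji's semistable reduction theorem
for $\mu$--semistable principal $H$--quasibundles on $X$. Starting
from Langton's theorem for sheaves and the Ramanan--Ramanathan
theorem, the proof consists of multilinear algebra over a discrete
valuation ring and one linear programme. It also shows that the only
base change needed is an $n$-th root of the uniformiser, with $n$
bounded in terms of the chosen representation of $H$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the {\it semistable reduction
theorem} for $\mu$--semistable principal bundles over a smooth
projective variety of any dimension. The theorem is due to Balaji
\cite[Theorem 1.1]{balaji}. It is the main theorem of that paper, and
it supplies the properness of the Donaldson--Uhlenbeck
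compactification constructed there. The limits it produces are {\it
quasibundles} (Def \ref{quasi}). These are torsion--free sheaves
whose structure group is reduced to $H$ wherever they are locally
free.

The proof in \cite{balaji}, which generalises \cite{basa} and
\cite{bapa}, begins by choosing a polystable limit of the underlying
sheaf. The theorems of Mehta--Ramanathan and Narasimhan--Seshadri and
an induction on the dimension then reduce the structure group of the
family to a flat group scheme, which may have a non-reductive closed
fibre. Finally Bruhat--Tits theory is used to return to $H$.

We need none of these steps. An extension of the underlying sheaf is
the same thing as a lattice at the generic point of the closed fibre,
and the $H$--structure is a collection of multilinear forms, one of
which is a determinant. Consider the lattices which have semistable
reduction and on which all the forms are integral. The valuation of
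the determinant on such a lattice, its {\it discriminant}, is
non-negative, and the lattice gives a quasibundle when the
discriminant is zero. We make two observations.
\begin{enumerate}
\item If the discriminant is positive, the reduced forms have a
common radical. Dividing the radical by a small root of the
uniformiser lowers the discriminant.
\item The exponents of the uniformiser which occur in a lattice are
constrained only by linear inequalities with bounded integer
coefficients and integer constants. Moving them to a vertex of this
polyhedron bounds their denominators and does not raise the
discriminant.
\end{enumerate}
By (2) the discriminant has a minimum, and by (1) the minimum is
zero.

The argument also controls the base change. Let $\rho:H\hookrightarrow
SL(V)$ be the representation used to define quasibundles, and let
$r=\dim V$. Fix an integer $d\geq r$ such that the algebra
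$\Sym(\bc^r\otimes V)^H$ is generated in degrees $\leq d$. Let
$A\supset\bc$ be a discrete valuation ring with residue field $\bc$,
uniformiser $\pi$ and quotient field $K$.

\begin{theorem}[Theorem \ref{ssred}]
Let $\cp_K$ be a semistable $H$--quasibundle on $X_K$. There is an
integer $n\leq d^{\,r}$ with the following property. If
$L=K(\pi^{1/n})$ and $B$ is the integral closure of $A$ in $L$, then
$\cp_L$ extends to a semistable $H$--quasibundle $\cp_B$ on $X_B$.
\end{theorem}

In \cite{balaji} the extension $L/K$ is finite but otherwise
unspecified. The results we quote are collected in
\S\ref{inputs}. They are classical, and the original proof relies on
them too. We do not revisit the construction of the moduli space or
its non-emptiness.

There are several other approaches to semistable reduction. Over
curves, one has Ramanathan's construction of the moduli space
\cite{r1} and the direct proofs of Faltings \cite{faltings},
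Balaji--Seshadri \cite{basa} and Heinloth \cite{heinloth}. Heinloth
adapts Langton's algorithm, using the affine Grassmannian and the
deformation theory of the canonical parabolic reduction. In higher
dimensions, G\'omez--Sols \cite{gs}, Schmitt \cite{schmitt},
\cite{schmitt1} and G\'omez--Langer--Schmitt--Sols \cite{glss} treat
Gieseker semistability by constructing moduli spaces with geometric
invariant theory. As is pointed out in \cite[\S1.2]{glss}, the
statement for slope semistability is a different one. Alper,
Halpern-Leistner and Heinloth \cite{ahlh} prove a general semistable
reduction theorem for stacks with a $\Theta$--stratification. To
apply it one must first construct the stratification, and for
Gieseker semistability of quasibundles this is done in \cite{gfz}.
The proof below uses no parameter space, stratification or
deformation theory.

A number of our ideas are borrowed. The dictionary between lattices
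and extensions is Langton's \cite{langton}. The plan of keeping the
sheaf semistable while repairing a degenerate $H$--structure is that
of \cite{basa} and \cite{balaji}. As we recall it, Faltings's
argument modifies the adjoint bundle together with its Lie structure,
so it too should be regarded as a forerunner of (1). Degenerate
$H$--structures and their description by tensors come from
\cite{schmitt} (they are the {\it pseudo bundles} of \cite{glss}).
For a quadratic form, (1) is the classical enlargement of an integral
lattice along its radical. Minimising the valuation of an invariant
is a familiar way to find good models of a point in a representation;
see \cite{burnol}, \cite{kollar} and the recent paper \cite{go},
which also exploits convexity in the exponents. What we add is the
combination of (1) and (2) {\it inside the class of lattices with
semistable reduction}.

The paper is arranged as follows. Section 2 recalls quasibundles and
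lists the operations which preserve semistability of a lattice.
Section 3 proves (1) and (2), and Section 4 deduces the theorem.

\tableofcontents

\subsection{Notations and Conventions}
{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\begin{enumerate}
\item The ground field is $k=\bc$; any algebraically closed field of
characteristic zero would do. The group $H$ is connected and
semisimple, and $\rho$, $V$, $r$, $d$ are as above.

\item $X$ is a smooth projective variety with a fixed polarisation.
An open subset is {\bf big} if its complement has codimension
$\geq2$. Semistable means $\mu$--semistable, and for a family this is
required of the geometric fibres. The degree and the semistability of
a torsion--free sheaf can be read off on any big open subset.

\item We choose compatible roots $\pi^a$, $a\in{\mathbb Q}$, and put
$K_n=K(\pi^{1/n})$ and $A_n=A[\pi^{1/n}]$. Thus $A_n$ is a discrete
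valuation ring with residue field $k$, and is the integral closure of
$A$ in $K_n$. The group $\Gamma_n={\rm Gal}(K_n/K)$ is cyclic of
order $n$. We do not assume that $A$ is complete.

\item The closed fibre of $X_{A_n}$ is identified with $X$, and its
generic point is denoted by $\xi$. A subscript $0$ means restriction
to the closed fibre.

\item $\fo$ is the local ring of $X_A$ at $\xi$, and $F$ is its
quotient field. The local ring of $X_{A_n}$ at $\xi$ is
$\fo_n=\fo[\pi^{1/n}]$. It is a discrete valuation ring with
uniformiser $\pi^{1/n}$ and quotient field $F_n=F\otimes_KK_n$. The
valuation $v$ on $F_n$ is always normalised by $v(\pi)=1$.
\end{enumerate}}

\section{Quasibundles and semistable lattices}

Let $S$ be the spectrum of a field or of a discrete valuation ring
over $k$. Let $\ce$ be an $S$--flat coherent sheaf on $X_S$ whose
fibres are torsion--free of rank $r$, and let $U(\ce)$ be the open
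set where $\ce$ is locally free. By flatness, $U(\ce)$ meets each
fibre $X_s$ in $U(\ce_s)$, which is big. An algebra homomorphism
\[
\tau:\Sym(\ce\otimes V)^H\longrightarrow\co_{X_S}
\]
is the same as a section $\sigma$ of
$\underline{\Hom}(\ce,V^*\otimes\co)\git H$.

\begin{defn}[\cite{schmitt}, {\cite[Def 2.1]{balaji}}]\label{quasi}
The pair $\cp=(\ce,\tau)$ is an {\it $H$--quasibundle} if $\sigma$
maps $U(\ce)$ into $\underline{\Isom}(\ce,V^*\otimes\co)/H$.
\end{defn}

In this case $\sigma$ defines a principal $H$--bundle $P$ on $U(\ce)$
with $P(V^*)\simeq\ce|_{U(\ce)}$. Since $H$ is linearly reductive,
the definition is compatible with base change.

\begin{defn}[Ramanathan]
Over an algebraically closed field, a principal $H$--bundle $P$ on a
big open set is {\it semistable} if $\deg P_Q(\chi)\leq0$ for every
reduction $P_Q$ to a parabolic subgroup $Q$ over a big open set and
every dominant character $\chi$ of $Q$. A quasibundle is semistable
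if its principal bundle $P$ is.
\end{defn}

Here the dominant characters are those by which $Q$ acts on a highest
weight line in an irreducible $H$--module.

\subsection{\it The results we quote}\label{inputs}

\begin{theorem}[Langton \cite{langton}]\label{langton}
A semistable torsion--free sheaf on $X_K$ is the generic fibre of an
$A$--flat coherent sheaf on $X_A$ whose closed fibre is torsion--free
and semistable.
\end{theorem}

\begin{theorem}[Ramanan--Ramanathan {\cite[Theorem 3.18]{rr}}]\label{rr}
Consider bundles on a big open subset of a smooth polarised
projective variety over an algebraically closed field of
characteristic zero.
\begin{enumerate}
\item[(i)] If $P$ is a semistable $H$--bundle and $W$ is a finite
dimensional $H$--module, then $P(W)$ is semistable of degree zero.
\item[(ii)] A tensor product of semistable vector bundles is
semistable {\rm (see also \cite[Theorem 3.1.4]{hl})}.
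\end{enumerate}
\end{theorem}

We also use the first facts about reductive groups in characteristic
zero (cf.\ \cite[Chapter 1]{git}). Taking $H$--invariants is exact.
For a finite dimensional $H$--module $W$, the algebra $k[W]^H$ is
finitely generated, so that $d$ exists, and the map $W\to W\git H$ is
surjective on points with values in any algebraically closed field.
Finally, as $V$ is faithful, every irreducible $H$--module is a
summand of some $V^{\otimes a}\otimes V^{*\otimes b}$.

\subsection{\it The forms attached to a quasibundle}\label{forms}

Let $(\ce,\tau)$ be a quasibundle. The surjection $\ce^{\otimes
j}\otimes V^{\otimes j}\to\Sym^j(\ce\otimes V)$ induces a surjection
\begin{equation}\label{span}
\ce^{\otimes j}\otimes(V^{\otimes j})^H\longrightarrow
\Sym^j(\ce\otimes V)^H.
\end{equation}
It sends $e_1\otimes\dots\otimes e_j\otimes t$ to the invariant
function
\[
\varphi\longmapsto\langle t,\varphi(e_1)\otimes\dots\otimes
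\varphi(e_j)\rangle
\]
on $\underline{\Hom}(\ce,V^*\otimes\co)$. We write $t(e_1,\dots,e_j)$
for the value of $\tau$ on this function. Each $t\in(V^{\otimes
j})^H$ thus becomes a $j$--linear form on $\ce$.

We call the forms with $1\leq j\leq d$ the {\it basic forms}.
Permuting the arguments of a basic form gives a basic form. Since
$H\subset SL(V)$ and $r\leq d$, a generator of $\bigwedge^rV\subset
V^{\otimes r}$ gives an alternating basic form, which we denote by
$\det$.

\begin{remark}\label{unit}
Where $\ce$ has a basis $e_1,\dots,e_r$, the open subset
$\underline{\Isom}/H$ of $\underline{\Hom}\git H$ is defined by the
non-vanishing of the determinant. So the condition in Def \ref{quasi}
says exactly that $\det(e_1,\dots,e_r)$ is a unit for every local
basis.
\end{remark}

\subsection{\it Two lemmas on lattices}

Let $\ce$ now be any torsion--free coherent sheaf on $X_K$. Its
generic stalk $E$ is an $F$--vector space, and we put
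$E_n=E\otimes_FF_n$. A {\it lattice} for $\ce$ is a finitely
generated $\fo$--submodule of $E$ which spans $E$. A {\it model} of
$\ce$ is an $A$--flat coherent sheaf on $X_A$ with generic fibre
$\ce$ and torsion--free closed fibre. We view models as subsheaves of
$\iota_*\ce$, where $\iota:X_K\hookrightarrow X_A$. Everything in
this subsection applies equally with $A_n$ in place of $A$.

\begin{lemma}[cf.\ {\cite[Prop 6]{langton}}]\label{model}
Each lattice $N$ is the stalk at $\xi$ of a unique model $\ce(N)$.
Its sections over an open set $U\ni\xi$ are $\ce(U_K)\cap N$.
\end{lemma}

\begin{proof}
The formula defines a quasi-coherent $A$--flat subsheaf $\ce(N)$ of
$\iota_*\ce$, equal to $\ce$ on $X_K$ and with stalk $N$ at $\xi$.
Choose a coherent $\cg\subset\iota_*\ce$ extending $\ce$, and scale
it by a power of $\pi$ so that $N\subset\cg_\xi$. Then $\ce(N)$ lies
in $\cg$ at all points of codimension one. It therefore lies in
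$\cg^{**}$, and is coherent. Its closed fibre embeds in the constant
sheaf $N/\pi N$, so it is a model.

If $\cg$ is any model with stalk $N$, then $\cg\subset\ce(N)$. The
map of closed fibres is injective, because it is so at $\xi$. Hence
$\ce(N)/\cg$ has no $\pi$--torsion. It vanishes on $X_K$, so it is
zero.
\end{proof}

By flatness, $\deg\ce(N)_0=\deg\ce$.

\begin{defn}
A lattice $N$ is {\it semistable} if the sheaf $\ce(N)_0$ is
semistable.
\end{defn}

\begin{lemma}\label{ops}
Let $\ce,\cf,\cg$ be torsion--free sheaves of degree zero on $X_K$.
Let $N$ and $M$ be semistable lattices for $\ce$ and $\cf$. Then the
following lattices are semistable:
\begin{enumerate}
\item[(i)] $\pi^aN$ for $a\in\bz$, $N\oplus M$, $N^*$, and the
lattice $N\otimes M$ for $(\ce\otimes\cf)/{\rm torsion}$;
\item[(ii)] $f^{-1}(N)$, for an injection $f:\cg\to\ce$;
\item[(iii)] $g(N)$, for a surjection $g:\ce\to\cg$, and hence any
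finite sum of semistable lattices for $\ce$;
\item[(iv)] the $\fo_n$--lattice $\fo_nN\subset E_n$;
\item[(v)] $N'\cap E$, for a semistable $\fo_n$--lattice $N'\subset
E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the open set where $\ce(N)$ and $\cf(M)$ are locally free,
forming the model commutes with these operations. This set meets the
closed fibre in a big open set. There we apply Theorem \ref{rr}(ii)
to the tensor product; the other cases are clear.

(ii) The map $\cg(f^{-1}N)_0\to\ce(N)_0$ is injective at $\xi$, hence
injective. A subsheaf of degree zero in a semistable sheaf of degree
zero is semistable.

(iii) The map $\ce(N)_0\to\cg(gN)_0$ is surjective at $\xi$, so its
dual is injective. As in (ii), the dual of $\cg(gN)_0$ is semistable,
and so is $\cg(gN)_0$ itself. For sums, use the addition map
$\ce\oplus\ce\to\ce$.

(iv) The pull-back of $\ce(N)$ to $X_{A_n}$ is a model with the same
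closed fibre.

(v) Push the model of $N'$ forward along the finite map $X_{A_n}\to
X_A$. The closed fibre of the result is filtered by the powers of
$\pi^{1/n}$, and each of the $n$ quotients is isomorphic to
$\ce_{K_n}(N')_0$. This fibre is therefore torsion--free and
semistable. So $N'$, viewed as an $\fo$--module, is a semistable
lattice for the sheaf $\ce\otimes_KK_n\simeq\ce^{\oplus n}$ on $X_K$.
Now apply (ii) to $\ce\to\ce\otimes_KK_n$.
\end{proof}

\section{Lattices of minimal discriminant}

Fix a semistable quasibundle $(\ce,\tau)$ on $X_K$, and let $E$ be
the generic stalk of $\ce$. The basic forms extend
$F_n$--multilinearly to $E_n$, and the extensions are
$\Gamma_n$--equivariant. For lattices $M_1,\dots,M_j$ we write
$v(t(M_1,\dots,M_j))$ for the least valuation of $t(e_1,\dots,e_j)$
with $e_i\in M_i$.

\begin{defn}
An $\fo_n$--lattice $N\subset E_n$ is {\it admissible of level $n$}
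if it is semistable, invariant under $\Gamma_n$, and {\it integral}
in the sense that
\[
t(N,\dots,N)\subset\fo_n\quad\text{for every basic form }t.
\]
Its {\it discriminant} is
\[
\delta(N)=v(\det(N,\dots,N))\in\tfrac1n\bz_{\geq0}.
\]
\end{defn}

The form $\det$ is non-zero by Remark \ref{unit}. So $\delta(N)$ is
finite, and it equals $v(\det(e_1,\dots,e_r))$ for any basis of $N$.

\begin{remark}\label{exist}
Admissible lattices of level $1$ exist. Indeed $\ce$ is semistable of
degree zero by Theorem \ref{rr}(i), so it has a semistable lattice by
Theorem \ref{langton}. Multiplying this lattice by a high power of
$\pi$ makes it integral.
\end{remark}

\begin{remark}\label{tauint}
If $N$ is integral, then $\tau$ maps $\Sym(N\otimes V)^H$ into
$\fo_n$. For this algebra is isomorphic to
$\fo_n\otimes_k\Sym(k^r\otimes V)^H$, so it is generated in degrees
$\leq d$, and in those degrees we use the surjection \eqref{span}.
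\end{remark}

This section is devoted to the following result.

\begin{theorem}\label{unimodular}
There is an admissible lattice $N$ of level at most $d^{\,r}$ with
$\delta(N)=0$.
\end{theorem}

\subsection{\it Enlargement along the radical}

\begin{prop}\label{enlarge}
If $N$ is admissible of level $n$ and $\delta(N)>0$, there is an
admissible lattice $N'$ of level $nd$ with $\delta(N')<\delta(N)$.
\end{prop}

\begin{proof}
Put $\varpi=\pi^{1/n}$ and
\[
R=\{e\in N\mid t(e,N,\dots,N)\subset\varpi\fo_n
\text{ for every basic form }t\}.
\]
This is a $\Gamma_n$--invariant lattice with $\varpi N\subset R\subset
N$.

{\it Claim 1: $R\neq\varpi N$.} Let $\kappa=\fo_n/\varpi\fo_n$ and
$\overline N=N/\varpi N$, and let $\overline t$ be the form on
$\overline N$ induced by $t$. Then $R/\varpi N$ is the space of
solutions $e\in\overline N$ of the linear equations
\begin{equation}\label{radical}
\overline t(e,-,\dots,-)=0\qquad(t\text{ basic}).
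\end{equation}
It is enough to find a non-zero solution over an algebraic closure
$\overline\kappa$. By Remark \ref{tauint}, $\tau$ reduces to a
$\kappa$--point of $\Hom(\overline N,V^*\otimes\kappa)\git H$. This
point is the image of some linear map $\varphi:\overline
N\otimes\overline\kappa\to V^*\otimes\overline\kappa$, and then
\[
\overline t(e_1,\dots,e_j)=\langle t,\varphi(e_1)\otimes\dots\otimes
\varphi(e_j)\rangle.
\]
Since $\delta(N)>0$ we have $\overline{\det}=0$, so $\varphi$ is
singular. Any non-zero vector in its kernel solves \eqref{radical}.

{\it Claim 2: $R$ is semistable.} Let $t_1,\dots,t_s$ be obtained by
choosing a basis of each $(V^{\otimes j})^H$, $1\leq j\leq d$, and
let $j_i$ be the number of arguments of $t_i$. Consider the injection
of sheaves of degree zero
\[
\ce_{K_n}\longrightarrow\ce_{K_n}\oplus\bigoplus_{i=1}^s
\bigl(\ce_{K_n}^{\otimes(j_i-1)}\bigr)^*,\qquad
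e\longmapsto\Bigl(e,\bigl(\varpi^{-1}t_i(e,-,\dots,-)\bigr)_i\Bigr).
\]
Then $R$ is the inverse image of
$N\oplus\bigoplus_i(N^{\otimes(j_i-1)})^*$, and the claim follows
from Lemma \ref{ops}(i),(ii).

Now set
\[
N'=\fo_{nd}\,N+\varpi^{-1/d}\,\fo_{nd}\,R\ \subset\ E_{nd}.
\]
This lattice is $\Gamma_{nd}$--invariant, and it is semistable by
Claim 2 and Lemma \ref{ops}(i),(iii),(iv). To see that it is
integral, it suffices to evaluate a basic form on arguments of which
$p$ are taken from $\varpi^{-1/d}R$ and the rest from $N$. If $p=0$
the value is integral. If $p\geq1$, we may permute the arguments so
that the first comes from $\varpi^{-1/d}R$. The value then lies in
$\varpi^{1-p/d}\fo_{nd}$, and $p\leq d$.

Thus $N'$ is admissible. By Claim 1 it strictly contains $\fo_{nd}N$,
so $\delta(N')<\delta(N)$.
\end{proof}

\subsection{\it Bounding the level}

Repeating Prop \ref{enlarge} is not enough, since the level grows and
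the discriminants might decrease for ever. The next proposition
removes this difficulty.

\begin{prop}\label{round}
For every admissible lattice $N$ there is an admissible lattice $N'$
of level at most $d^{\,r}$ with $\delta(N')\leq\delta(N)$.
\end{prop}

\begin{proof}
Let $n$ be the level of $N$. The eigenspaces of $\Gamma_n$ on $E_n$
are the $\pi^{-c}E$ with $c\in\{0,\frac1n,\dots,\frac{n-1}n\}$. Since
$N$ is invariant,
\[
N=\bigoplus_c\pi^{-c}N_c,\qquad N_c=\pi^cN\cap E.
\]
Each $N_c$ is a semistable $\fo$--lattice, by Lemma
\ref{ops}(i),(v). By multilinearity of $\det$ there are indices
$c_1,\dots,c_r$, not necessarily distinct, such that the lattices
$M_i=N_{c_i}$ satisfy
\begin{equation}\label{delta}
\delta(N)=v(\det(M_1,\dots,M_r))-(c_1+\dots+c_r).
\end{equation}

We keep the $M_i$ and vary the exponents. For $1\leq j\leq d$ and
$i_1,\dots,i_j\in\{1,\dots,r\}$, put
\[
b(i_1,\dots,i_j)=\min_{t\in(V^{\otimes j})^H}
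v(t(M_{i_1},\dots,M_{i_j})).
\]
These numbers lie in $\bz\cup\{+\infty\}$, because the $M_i$ and the
forms are defined over $F$. Let $\Delta\subset{\mathbb R}^r$ be the
polyhedron given by the finitely many inequalities
\begin{equation}\label{lp}
a_{i_1}+\dots+a_{i_j}\leq b(i_1,\dots,i_j).
\end{equation}
It contains $(c_1,\dots,c_r)$, since $N$ is integral. Each coordinate
is bounded above on $\Delta$, since \eqref{lp} gives $ra_i\leq
v(\det(M_i,\dots,M_i))<\infty$. So the part of $\Delta$ where $\sum
a_i\geq\sum c_i$ is non-empty and compact. Hence $\sum a_i$ attains
its maximum on a compact face of $\Delta$, and therefore at a vertex
$a=(a_1,\dots,a_r)$.

A vertex is the solution of $r$ independent equations, obtained by
putting equality in \eqref{lp}. The constants in these equations are
integers. Each row of their matrix consists of non-negative integers
with sum at most $d$, so the absolute value $m$ of its determinant
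satisfies $1\leq m\leq d^{\,r}$. By Cramer's rule
$a\in\frac1m\bz^r$. Put
\[
N'=\sum_{i=1}^r\pi^{-a_i}\,\fo_m\,M_i\ \subset\ E_m.
\]
This lattice is $\Gamma_m$--invariant. It is semistable by Lemma
\ref{ops}(i),(iii),(iv), and integral by \eqref{lp}. Finally $\sum
a_i\geq\sum c_i$, so \eqref{delta} gives
\[
\delta(N')\leq v(\det(M_1,\dots,M_r))-(a_1+\dots+a_r)\leq\delta(N).
\qedhere
\]
\end{proof}

\subsection{\it Proof of Theorem \ref{unimodular}}

The discriminants of the admissible lattices of level at most
$d^{\,r}$ form a subset of $\frac1{(d^r)!}\bz_{\geq0}$, which is
non-empty by Remark \ref{exist}. Choose such a lattice $N$ with
$\delta(N)$ least. If $\delta(N)>0$, then Prop \ref{enlarge} followed
by Prop \ref{round} gives an admissible lattice of level at most
$d^{\,r}$ with smaller discriminant. Hence $\delta(N)=0$. \qed

\section{The semistable reduction theorem}

It remains to turn the lattice into a quasibundle.

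\begin{theorem}\label{ssred}
Let $\cp_K=(\ce,\tau)$ be a semistable $H$--quasibundle on $X_K$.
There is an integer $n\leq d^{\,r}$ such that, with $L=K_n$ and
$B=A_n$, the quasibundle $\cp_L$ extends to a semistable
$H$--quasibundle $\cp_B$ on $X_B$.
\end{theorem}

\begin{proof}
Let $N$ be given by Theorem \ref{unimodular}, let $n$ be its level,
and put $\ce_B=\ce_L(N)$. This sheaf is $B$--flat with generic fibre
$\ce_L$. Its closed fibre $\ce_0$ is torsion--free and semistable of
degree zero. Note that $X_B$ is normal, and that $\xi$ is its only
point of codimension one outside $X_L$.

{\it The homomorphism $\tau$ extends.} Let $s$ be a section of
$\Sym(\ce_B\otimes V)^H$ over an open set $U\ni\xi$. The function
$\tau(s|_{U_L})$ is regular on $U_L$. It is regular at $\xi$ by
Remark \ref{tauint}, and hence on all of $U$. We obtain an algebra
homomorphism
\[
\tau_B:\Sym(\ce_B\otimes V)^H\longrightarrow\co_{X_B}
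\]
extending $\tau_L$.

{\it The pair $\cp_B=(\ce_B,\tau_B)$ is a quasibundle.} Let
$e_1,\dots,e_r$ be a basis of $\ce_B$ over an open set $U\ni\xi$. The
function $\det(e_1,\dots,e_r)$ is a unit on $U_L$ because $\cp_L$ is
a quasibundle, and a unit at $\xi$ because $\delta(N)=0$. So it is a
unit on $U$, and Remark \ref{unit} applies.

{\it The closed fibre is semistable.} Let $P_0$ be its principal
bundle, so that $P_0(V^*)\simeq\ce_0$ on $U(\ce_0)$. Let $P_Q$ be a
reduction of $P_0$ to a parabolic subgroup $Q$ over a big open set,
and let $\chi$ be a dominant character of $Q$. Then $Q$ acts by
$\chi$ on a line in an irreducible $H$--module, and so on a line in
some $V^{\otimes a}\otimes V^{*\otimes b}$. Thus, on a big open set,
$P_Q(\chi)$ is a line subbundle of $\ce_0^{*\otimes
a}\otimes\ce_0^{\otimes b}$. The latter is semistable of degree zero
by Theorem \ref{rr}(ii). Hence $\deg P_Q(\chi)\leq0$.
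\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}
\item If $X$ is a curve, then $\ce_B$ is locally free and $\cp_B$ is
a principal bundle. So we also recover the theorem for curves in
characteristic zero.

\item The bound $d^{\,r}$ does not depend on $X$, on the polarisation
or on the characteristic classes. We make no claim that it is sharp.
Since $N$ is $\Gamma_n$--invariant, $\cp_B$ is
$\Gamma_n$--equivariant. For stacks with a good moduli space, the
existence of equivariant extensions of this kind is proved in
\cite{bis}.

\item The $\Gamma_n$--invariant lattices can be identified with the
norms of Goldman and Iwahori \cite{gi} having rational weights. From
this point of view, Prop \ref{round} takes over the role which
Bruhat--Tits theory plays in \cite{balaji}. It is comparable to the
fact that a bounded subgroup lies in a hyperspecial one after an
extension of bounded degree (cf.\ \cite{larsen}).
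\end{enumerate}

\end{document}
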